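\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,enumerate,mathrsfs}

\numberwithin{equation}{section}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}

\def\C{\mathbb C}
\def\R{\mathbb R}
\def\A{\mathcal A}
\def\B{\mathcal B}
\def\Dom{\mathcal D}
\def\Sing{\mathcal E}
\def\LL{\mathcal L}
\def\M{\mathcal M}
\def\NN{\mathcal N}
\def\PP{\mathcal P}
\def\Q{\mathcal Q}
\def\T{\mathcal T}
\def\U{\mathcal U}
\def\X{\mathcal X}
\def\Z{\mathcal Z}
\def\Sch{\mathscr S}
\def\eps{\varepsilon}
\def\vp{\varphi}
\def\st{;\;}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title[Sectors of minimal growth on conic manifolds]{Sectors of minimal growth on
conic manifolds by perturbation and localization}
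\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Krainer's theorem on the resolvents of elliptic boundary
value problems on conic manifolds, for arbitrary domains and arbitrary boundary
spectrum. The resolvent, the parametrix, and the regularizing projection are
obtained from Neumann series, without a cone or edge pseudodifferential calculus.
\end{abstract}

\subjclass[2020]{Primary: 35J40; Secondary: 58J05, 58J50, 35J70}
\keywords{Resolvents, boundary value problems, conical singularities, sectors of
minimal growth}

\maketitle


\section{Introduction}

This article is concerned with the resolvent of an elliptic boundary value problem
on a manifold with conical singularities. Such a problem has in general many
realizations, which differ in the asymptotics admitted at the conical points.
Krainer \cite[Theorem 8.1]{Kr} proved that a realization which is elliptic with
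parameter inherits sectors of minimal growth from an associated realization on the
model cone. The case without boundary is due to Gil, Krainer, and Mendoza
\cite{GKM1,GKM2}. Our purpose is to give a simpler proof.

The proofs in \cite{GKM2,Kr} construct a parametrix on the minimal domain by Mellin
quantization and the edge calculus, refine it in several steps, and then reduce to
a finite dimensional problem. The later treatments by Schrohe and Seiler \cite{SS}
and by Roidos, Schrohe, and Seiler \cite{RSS}, which go on to the
$H_\infty$-calculus, also rest on the cone and edge calculi. Hintz \cite{Hi} gives a
streamlined construction in a semiclassical cone calculus, for fully elliptic
operators on weighted Sobolev spaces and without boundary conditions.

Section \ref{sec-Spaces} fixes the setting. In Section \ref{sec-Reference} we show
that the problem becomes invertible when a large potential is added near the conical
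points. Section \ref{sec-Domains} describes the domains, and Section
\ref{sec-Transfer} carries invertibility over from the model cone to the manifold.
The parametrix is discussed in Section \ref{sec-Parametrix}. In Section
\ref{sec-Resolvents} we conclude the proof of the following result.

\medskip

\noindent
{\bfseries Theorem} (Krainer){\bfseries.} {\itshape Let the boundary value problem
$(A,T)$ be $c$-elliptic with parameter in the closed sector $\Lambda$, and let
$\Dom_{\min}(A_T) \subset \Dom(A_T) \subset \Dom_{\max}(A_T)$ be any domain in a
weighted $L^2_b$-space. If $\Lambda$ is a sector of minimal growth for the model
operator $A_\wedge$ on the associated domain, then it is one for $A$ on $\Dom(A_T)$.
For large $\lambda \in \Lambda$,
$$
(A_\Dom-\lambda)^{-1} = \B_T(\lambda) + (A_\Dom-\lambda)^{-1}\Pi_T(\lambda),
$$
where $\B_T(\lambda)$ is a parameter-dependent parametrix with values in
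$\Dom_{\min}(A_T)$, and $\Pi_T(\lambda)$ is a regularizing projection of finite rank
whose kernel is $(A-\lambda)\Dom_{\min}(A_T)$.}

\medskip

The idea is that near the conical points $A$ is a small perturbation of $A_\wedge$,
although the two domains differ. We identify the domains by the map $J$ that adds to
each singular function its lower order corrections, cut off at distance
$|\lambda|^{-1/m}$ from the tip. Composed with $J$, the problem is close in norm to
the model problem, which is invertible by hypothesis. A partition of unity with two
elements joins the resulting inverse to that of Section \ref{sec-Reference}. No
parametrix on the minimal domain and no Fredholm or index theory for the realizations
enter the resolvent estimate.

The estimate uses two classical results, the solvability of constant coefficient
problems in a half-space and Kondrat'ev's asymptotics without parameter (Theorems
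\ref{AV} and \ref{Kondratiev}). It does not depend on Section \ref{sec-Parametrix}.
That section also uses some standard facts about smooth boundary problems, which are
stated there.

Several ingredients are borrowed. The association of domains, the use of
inhomogeneous boundary data, and the bordered problem that defines $\B_T$ come from
\cite{GKM1,GKM2,Kr}. The finite dimensional part of Lemma \ref{Transfer} is a version
of the estimates for rescaled singular functions in \cite[Section 8]{Kr}.
Interpolating between $A$ and $A_\wedge$ with a cut-off function is a known device on
the minimal domain, see \cite{Le} and \cite[Section 3]{GKM2}. Our norms are those of
\cite{Hi}, and we conjugate with weights at infinity as in \cite[Section 4]{SS}. The
patching of local inverses is the method of Agranovich and Vishik \cite{AV}, and
Nazarov \cite{Na} used limit problems on the infinite cone for problems with a small
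parameter. What we add is the observation that perturbation theory applies to the
whole domain at once, so that the calculus can be dispensed with.

\medskip

Throughout, $\Lambda \subset \C$ is a closed sector with vertex $0$.

\begin{definition}
$\Lambda$ is a sector of minimal growth for a closed, densely defined operator $A$ in
a Hilbert space if $A-\lambda$ is bijective for all large $\lambda \in \Lambda$ and
$\|(A-\lambda)^{-1}\| = O(|\lambda|^{-1})$.
\end{definition}


\section{Cone operators and parameter-dependent spaces}
\label{sec-Spaces}

Let $\overline{M}$ be the blow-up of a compact $n$-dimensional conic manifold with
boundary. The conical points are replaced by a compact manifold with boundary
$\overline{Y}$, which need not be connected. We fix a collar $[0,1)\times\overline{Y}$
and extend its first coordinate $x$ smoothly to $\overline{M}$, with $x \geq 1$ off the
collar. Then $M = \overline{M}\setminus\overline{Y}$ and the model cone
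$Y^\wedge = (0,\infty)\times\overline{Y}$ are smooth manifolds with boundary, and
$\gamma$ denotes restriction to their boundaries.

We use metrics that equal $(dx/x)^2 + g_{\overline{Y}}$ on the collar and on
$Y^\wedge$. There the bundles, their Hermitian structures, and their connections
$\nabla$ are pulled back from $\overline{Y}$. The space $L^2_b$ refers to the
Riemannian measure. An operator has \emph{bounded coefficients} if its coefficients
and all their $\nabla$-derivatives are bounded. We fix
$\omega \in C_0^\infty([0,1))$ with $0 \leq \omega \leq 1$ and $\omega = 1$ on
$[0,1/2]$.

The boundary value problem acts on sections of a vector bundle and is given by
$$
A = x^{-m}P_0, \qquad T = (\gamma x^{-m_1}P_1,\ldots,\gamma x^{-m_K}P_K).
$$
Here $P_j$ is a differential operator of order $m_j$, with $m_0 = m \geq 1$ and
$m_j < m$ for $j \geq 1$. On the collar,
$P_j = \sum a_{jk\alpha}(x,y)(xD_x)^kD_y^\alpha$ with coefficients smooth up to
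$x = 0$. Putting $x = 0$ in these coefficients defines the model problem
$(A_\wedge,T_\wedge)$ on $Y^\wedge$. Conjugation with a power of $x$ reduces every
weighted $L^2_b$-space to $H = x^{-m/2}L^2_b$. We write $\|\cdot\|$ and
$(\cdot,\cdot)$ for the norm and inner product of $H$, over $M$ or over $Y^\wedge$.

At a point of $\overline{M}$ choose coordinates, of the form $(\log x,y)$ on the
collar, in which the boundary of $M$ is $z_n = 0$. Freezing the principal parts of
the $P_j$ at this point gives homogeneous operators $p_j(D)$ with constant
coefficients.

\begin{definition}
$(A,T)$ is $c$-elliptic with parameter in $\Lambda$ if the following holds at all
points, including those with $x = 0$. The matrix $p_0(\zeta)-\lambda$ is invertible
for $0 \neq (\zeta,\lambda) \in \R^n\times\Lambda$. At points of the closure of
$\partial M$, and for $0 \neq (\zeta',\lambda) \in \R^{n-1}\times\Lambda$, the equation
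$(p_0(\zeta',D_n)-\lambda)v = 0$ has exactly one rapidly decreasing solution on $\R_+$
with prescribed values $p_j(\zeta',D_n)v(0)$, $j = 1,\ldots,K$.
\end{definition}

This is assumed from now on. We write
$$
\lambda = h^{-m}\mu, \qquad 0 < h \leq 1, \qquad
\mu \in \Gamma = \Lambda\cap S^1, \qquad r = x/h.
$$
Constants are independent of $h$ and $\mu$, and ``uniformly'' refers to these
parameters. The rescaled problem is
$$
\A = (r^{-m}P_0,\gamma r^{-m_1}P_1,\ldots,\gamma r^{-m_K}P_K),
$$
and $\A_\wedge$ is defined likewise. A function added to such an operator acts in the
first component only. Thus the first component of $\A-\mu$ is $h^m(A-\lambda)$.

Over $M$ and over $Y^\wedge$, let $W^{k,s}$ be the Sobolev space with norm
$$
\|u\|_{k,s}^2 = \sum_{i \leq k}\bigl\|(1+1/r)^s(1+r)^{-i}\nabla^iu\bigr\|^2 .
$$
As a set it does not depend on $h$. It is the usual space $x^{s-m/2}H^k_b$ over $M$
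and $\mathcal K^{k,s-m/2}$ over $Y^\wedge$. Put
$$
\X^s = W^{m,s}, \qquad \X^{s-} = \bigcap_{s'<s}\X^{s'}, \qquad
\Z^s = W^{0,s-m}\oplus\bigoplus_{j=1}^K\gamma W^{m-m_j,s-m_j},
$$
where the spaces of traces carry the quotient norms. The first summand of $\Z^m$ is
$H$. On $Y^\wedge$, the dilation $\kappa_hu(x,y) = h^{m/2}u(hx,y)$ is unitary in $H$.
It carries all these norms, as well as $\A_\wedge$, to their versions for $h = 1$.

\begin{lemma}\label{Leibniz}
Let $\mathcal C = (r^{-m}C_0,\gamma r^{-m_1}C_1,\ldots,\gamma r^{-m_K}C_K)$, where
$C_j$ has order at most $m_j$ and bounded coefficients. With constants that depend
only on $s$ and on the bounds for the coefficients, we have:
\begin{enumerate}[i)]
\item $\|\mathcal C\|_{\X^s\to\Z^s} \leq C$.
\item $\|x\omega(x/\delta)\mathcal C\|_{\X^s\to\Z^{s+1}} \leq C(\delta+h)$ for
$0 < \delta \leq 1$.
\item $\|\mathcal C\|_{\X^0\to\Z^m} \leq C/L$ if each $C_j$ has order less than $m_j$
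and vanishes for $r \leq L$, where $L \geq 1$.
\end{enumerate}
\end{lemma}
\begin{proof}
Use Leibniz' rule and the identities $r^{-1} = (1+1/r)(1+r)^{-1}$ and
$x(1+1/r) = x+h$. In iii), one factor $r^{-1} \leq 1/L$ is left over, and
$1+1/r \leq 2$.
\end{proof}


\section{A reference boundary value problem}
\label{sec-Reference}

\begin{theorem}[Agranovich--Vishik \cite{AV}; see also \cite{DV}]\label{AV}
For $\mu \in \Gamma$, the frozen operator $p_0(D)-\mu : H^m(\R^n) \to L^2(\R^n)$ is
invertible. At boundary points, so is
$$
\bigl(p_0(D)-\mu,\gamma p_1(D),\ldots,\gamma p_K(D)\bigr) : H^m(\R^n_+) \to
L^2(\R^n_+)\oplus\bigoplus_{j=1}^K\gamma H^{m-m_j}(\R^n_+).
$$
\end{theorem}

In both cases we denote the target space by $Z$. Since $\overline{M}\times\Gamma$ is
compact, the inverses have a common bound.

We patch inverses in the usual way. Suppose that $\sum\vp_\nu^2 = 1$, and that $\LL$
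agrees near $\supp\vp_\nu$ with an invertible problem $\LL_\nu$. Then
$\Q = \sum\vp_\nu\LL_\nu^{-1}\vp_\nu$ satisfies
\begin{equation}\label{Patch}
\LL\Q = 1 + \sum[\LL,\vp_\nu]\LL_\nu^{-1}\vp_\nu, \qquad
\Q\LL = 1 - \sum\vp_\nu\LL_\nu^{-1}[\LL,\vp_\nu].
\end{equation}

\begin{proposition}\label{Reference}
Let $V = (R/r)^m\omega(r/R)$ with a sufficiently large constant $R$. For $s = 0$ and
$s = m$, the operators $\A-\mu-\mu V$ over $M$ and $\A_\wedge-\mu-\mu V$ over
$Y^\wedge$ are isomorphisms $\X^s \to \Z^s$ with uniformly bounded inverses.
\end{proposition}
\begin{proof}
The proof is the same for both operators. Let $\tau = r(1+V)^{1/m}$. Then
$\tau \geq R/2$, and the derivatives of $\log\tau$ are bounded independently of $R$
and $h$. Multiplying the $j$-th component of the operator by $(r/\tau)^{m_j}$ gives
$$
\LL = (\tau^{-m}P_0-\mu,\gamma\tau^{-m_1}P_1,\ldots,\gamma\tau^{-m_K}P_K).
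$$
For fixed $R$, $\tau$ is comparable to $1+r$. It therefore suffices to invert
$$
\LL : W^{m,s} \to W^{0,s}\oplus\bigoplus_j\gamma W^{m-m_j,s},
$$
and we may replace $(1+r)^{-i}$ by $\tau^{-i}$ in the norms. In the rest of the proof
the constants are also independent of $R$.

Put $\eps = R^{-1/2}$. Choose coordinate balls, and half-balls centered on the
boundary, with radii comparable to $\eps$ and with bounded overlap. Choose functions
$\vp_\nu$ supported in the concentric balls of half the radius, with
$\sum\vp_\nu^2 = 1$ and $|\nabla^k\vp_\nu| \leq C_k\eps^{-k}$. In the $\nu$-th ball,
stretch the coordinates by the value $\tau_\nu$ of $\tau$ at the center.

On this ball, $\tau$ and the weights vary by factors $1+O(\eps)$. Up to one common
factor, our norms are thus equivalent to the ordinary Sobolev norms in the stretched
coordinates. In these coordinates, the leading coefficients of $\LL$ differ from
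those of the frozen problem by $O(\eps)$. The lower order coefficients of
$\tau^{-m_j}P_j$ and the derivatives of all coefficients are $O(1/R)$. The derivatives
of $\vp_\nu$ are $O(1/(\eps R)) = O(\eps)$.

Multiply the difference between $\LL$ and the frozen problem by a cut-off function
that is supported in the ball, equals $1$ near $\supp\vp_\nu$, and also has
derivatives $O(\eps)$. Adding the result to the frozen problem gives an operator
$\LL_\nu : H^m \to Z$ within $O(\eps)$ of it. By Theorem \ref{AV}, the $\LL_\nu$ have
uniformly bounded inverses for large $R$. Moreover, $[\LL,\vp_\nu] : H^m \to Z$ has
norm $O(\eps)$. Summing squares and using the bounded overlap, we find that $\Q$ is
uniformly bounded and that both sums in \eqref{Patch} have norm $O(\eps)$. Take $R$
so large that these norms are at most $1/2$.
\end{proof}

We fix this $R$. The proposition shows in particular that all boundary data in $\Z^m$
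are attained by elements of $\X^m$.


\section{Singular functions and associated domains}
\label{sec-Domains}

Let $\sum_kx^k\PP^{(k)}$ be the Taylor expansion at $x = 0$ of
$\PP = (P_0,\gamma P_1,\ldots,\gamma P_K)$, so that the $\PP^{(k)}$ have coefficients
independent of $x$. A \emph{singular function of exponent} $\sigma \in \C$ is a finite
sum $x^{i\sigma}\sum_kc_k(y)\log^kx$ with $c_k$ smooth on $\overline{Y}$, or on
$\partial\overline{Y}$ in the case of boundary data. Put
$\beta(\sigma) = m/2-\Im\sigma$. If $q$ is a finite sum of singular functions, then
$\omega q \in \X^s$ if and only if $\beta(\sigma) > s$ for all exponents that occur.
Let $\Sing_\sigma$ be the space of singular functions $q$ of exponent $\sigma$ with
$\PP^{(0)}q = 0$.

\begin{theorem}[Kondrat'ev \cite{Ko}; see {\cite[Chapter 3]{NP}} for systems]
\label{Kondratiev}\
\begin{enumerate}[i)]
\item The sum of the $\Sing_\sigma$ with $\beta(\sigma)$ in a bounded interval is
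finite dimensional.
\item If $F$ is a singular function of exponent $\sigma$, then $\PP^{(0)}e = F$ has a
solution $e$ of the same kind.
\item If $u \in \X^s$ is supported in $x \leq 1$ and $\A_\wedge u \in \Z^{s'}$ with
$s < s'$, then $u-\omega q \in \X^{s'-}$ for some
$q \in \bigoplus_{s<\beta(\sigma)<s'}\Sing_\sigma$.
\end{enumerate}
\end{theorem}

Part iii) is usually stated for weights $s,s'$ that avoid the numbers $\beta(\sigma)$
with $\Sing_\sigma \neq 0$. The form above follows by decreasing both weights
slightly.

Let $\Sing_{\max} = \bigoplus_{0<\beta(\sigma)<m}\Sing_\sigma$. For $q$ in one of the
summands $\Sing_\sigma$, put $e_0 = q$ and solve successively
\begin{equation}\label{Recursion}
\PP^{(0)}e_k = -\sum_{l=1}^kx^l\PP^{(l)}e_{k-l}, \qquad k = 1,\ldots,m,
\end{equation}
with $e_k$ of exponent $\sigma-ik$ and linear in $q$. Any such choice will do. Set
$\tilde q = e_0+\cdots+e_m$, and extend $q \mapsto \tilde q$ linearly to
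$\Sing_{\max}$.

Say that $f$ has \emph{weight} $\alpha$ if $x^{m/2-\alpha}\nabla^if$ is bounded on
$\supp\omega$ for all $i$. Absorbing the logarithms into a power $x^{-1/4}$, we obtain
for $q \in \Sing_\sigma$ and $\alpha = \beta(\sigma)+3/4$:
\begin{equation}\label{Weights}
xq \text{ and } \tilde q-q \text{ have weight } \alpha, \qquad
\PP\tilde q \text{ has weight } \alpha+m.
\end{equation}
Here the boundary components of $\PP\tilde q$ are extended to the interior by means of
a collar of $\partial\overline{Y}$ in $\overline{Y}$.

The maximal and minimal domains of the inhomogeneous problem are
$$
\Dom_{\max} = \{u \in \X^0 \st \A u \in \Z^m\}, \qquad
\Dom_{\min} = \Dom_{\max}\cap\X^{m-}.
$$
Using $\A_\wedge$ we get $\Dom_{\wedge,\max}$ and $\Dom_{\wedge,\min}$. Their
intersections with $\ker T$ and $\ker T_\wedge$, respectively, are the maximal and
minimal domains of $A_T$ and $A_{\wedge,T_\wedge}$.

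\begin{lemma}\label{Decomposition}
We have
$$
\Dom_{\max} = \Dom_{\min}\oplus\{\omega\tilde q \st q \in \Sing_{\max}\}, \qquad
\Dom_{\wedge,\max} = \Dom_{\wedge,\min}\oplus\omega\Sing_{\max}.
$$
\end{lemma}
\begin{proof}
The second formula is Theorem \ref{Kondratiev} iii) with $s = 0$ and $s' = m$. For the
first, \eqref{Weights} gives $\omega\tilde q \in \Dom_{\max}$. The sum is direct,
because the components of $q$ with least $\beta(\sigma)$ are not cancelled in
$\tilde q$.

Let $u \in \Dom_{\max}\cap\X^s$ with $0 \leq s < m$, and put $s' = \min(s+1,m)$. By
Lemma \ref{Leibniz} ii), $\A_\wedge(\omega u) \in \Z^{s'}$. Take $q$ from Theorem
\ref{Kondratiev} iii), applied to $\omega u$. Since
$\omega(\tilde q-q) \in \X^{s+1}$, we get
$u-\omega\tilde q \in \Dom_{\max}\cap\X^{s'-}$. Starting from $s = 0$, we reach
$s' = m$ in finitely many steps.
\end{proof}

For a subspace $\Sing \subset \Sing_{\max}$ put
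$$
\Dom(\Sing) = \Dom_{\min}\oplus\{\omega\tilde q \st q \in \Sing\}, \qquad
\Dom_\wedge(\Sing) = \Dom_{\wedge,\min}\oplus\omega\Sing.
$$
Boundary data can be removed by subtracting elements of $\X^m \subset \Dom_{\min}$.
Hence every space between $\Dom_{\min}(A_T)$ and $\Dom_{\max}(A_T)$ has the form
$\Dom(A_T) = \Dom(\Sing)\cap\ker T$ for a unique $\Sing$.

\begin{definition}\label{Associated}
The domain associated with $\Dom(A_T) = \Dom(\Sing)\cap\ker T$ is
$\Dom_\wedge(A_{\wedge,T_\wedge}) = \Dom_\wedge(\Sing)\cap\ker T_\wedge$.
\end{definition}

The map $\theta^{-1}$ of \cite[Section 6]{Kr} is $q \mapsto \tilde q$ for one
particular choice of solutions in \eqref{Recursion}, with the terms
$\beta(\sigma)+k \geq m$ left out. These terms lie in $\X^{m-}$ near $x = 0$, and the
$q$ belonging to $u \in \Dom_{\max}$ is determined by
$u-\omega\tilde q \in \X^{m-}$. So Definition \ref{Associated} includes the
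association used there.


\section{From the model cone to the manifold}
\label{sec-Transfer}

Let $0 < 2h \leq \delta \leq 1$. On $Y^\wedge$ consider the problem
$$
\A_\delta = \A_\wedge + \omega(x/\delta)(\A-\A_\wedge),
$$
which equals $\A$ for $x \leq \delta/2$. By Lemma \ref{Leibniz} ii),
\begin{equation}\label{Small}
\|\A_\delta-\A_\wedge\|_{\X^{m-1}\to\Z^m} \leq C\delta .
\end{equation}
In particular, the minimal domain of $\A_\delta$ is $\Dom_{\wedge,\min}$. We put
$$
\Dom_\delta(\Sing) = \Dom_{\wedge,\min}\oplus\{\omega\tilde q \st q \in \Sing\}.
$$
The space $\Dom_{\wedge,\max}$ is complete in the norm
$\|v\|_\wedge = \|v\|_{\X^0}+\|\A_\wedge v\|_{\Z^m}$. Let $\omega_h = \omega(r)$. For
$v_0 \in \Dom_{\wedge,\min}$ and $q \in \Sing_{\max}$ define
$$
J(v_0+\omega_hq) = v_0+\omega_h\tilde q.
$$
Since $\omega_h-\omega$ has compact support in $Y^\wedge$, $J$ is a bijection of
$\Dom_\wedge(\Sing)$ onto $\Dom_\delta(\Sing)$ for every $\Sing$.

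\begin{lemma}\label{Transfer}
For $v \in \Dom_{\wedge,\max}$, and with $C$ independent of $\delta$,
$$
\|Jv-v\|_{\X^0} + \|\A_\delta Jv-\A_\wedge v\|_{\Z^m}
\leq C(\delta+h^{1/2})\|v\|_\wedge .
$$
\end{lemma}
\begin{proof}
Write $v = v_0+\sum\omega_hq_\sigma$ with $q_\sigma \in \Sing_\sigma$. We claim that
\begin{equation}\label{Components}
\|v_0\|_{\X^{m-1}} + \sum\|\omega_hq_\sigma\| \leq C\|v\|_\wedge .
\end{equation}
As $\kappa_h$ preserves $\Dom_{\wedge,\min}$ and each $\Sing_\sigma$, we may assume
$h = 1$. Choose $s \in [m-1,m)$ larger than all $\beta(\sigma)$ that occur in
$\Sing_{\max}$. The map $(v_0,q) \mapsto v_0+\omega q$ from $\X^s\times\Sing_{\max}$
to $\X^0$ is continuous and injective. Hence $v \mapsto (v_0,q)$ has closed graph,
which proves \eqref{Components}.

The contribution of $v_0$ is now controlled by \eqref{Small}. It remains to treat
$v = \omega_hq$, where $q \in \Sing_\sigma$ has length one in some fixed norm. On
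$\Sing_\sigma$ we have $\kappa_h = h^{m/2+i\sigma}\exp(E\log h)$ with $E$ nilpotent.
Therefore
\begin{equation}\label{Lower}
\|\omega_hq\| = \|\omega\kappa_hq\| \geq c\,h^{\beta(\sigma)+1/4}.
\end{equation}
On the other hand, $\A_\wedge q = 0$ and $\A_\delta = \A$ on $\supp\omega_h$, so
$$
\A_\delta Jv-\A_\wedge v = \omega_h\A\tilde q + [\A,\omega_h](\tilde q-q)
+ [\A-\A_\wedge,\omega_h]q .
$$
If $f$ has weight $\alpha > s$, then
$$
\|\omega_hf\|_{k,s}^2 \leq C\int_0^h(h/x)^{2s}x^{2\alpha}\,\frac{dx}{x}
\leq Ch^{2\alpha}.
$$
The same bound holds for every $s$ when the integration is over $h/2 \leq x \leq h$,
which is where the commutators are supported. The coefficients of $\A-\A_\wedge$
contain a factor $x$. By \eqref{Weights}, the three terms above are thus
$O(h^{\beta(\sigma)+3/4})$ in $\Z^m$, and $Jv-v = \omega_h(\tilde q-q)$ obeys the same
bound in $\X^0$. By \eqref{Lower}, this is at most $Ch^{1/2}\|\omega_hq\|$.
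\end{proof}

Note that \eqref{Components} also shows that $\Dom_{\wedge,\min}$ is closed in
$\Dom_{\wedge,\max}$.

To obtain the resolvent and the parametrix from one argument, we allow $d \geq 0$
additional scalar unknowns. The resolvent requires only $d = 0$. Let
$k_1(\mu),\ldots,k_d(\mu)$ be smooth sections, supported in a fixed compact subset of
$Y^\wedge$ and depending smoothly on $\mu \in \Gamma$. Put
$$
\Phi c = \sum_{i=1}^dc_i\,\kappa_h^{-1}k_i(\mu), \qquad
\M(u,c) = (\A-\mu)u+(\Phi c,0).
$$
The map $\Phi : \C^d \to H$ is uniformly bounded. Its values are supported in
$x \leq Ch$, so for small $h$ they are also sections over $M$. We regard $\M$ as a map
$\Dom(\Sing)\oplus\C^d \to \Z^m$, and define $\M_\wedge$ and $\M_\delta$ in the same
way. Such a map is called \emph{uniformly invertible} if it is bijective for all small
$h$ and all $\mu \in \Gamma$, with inverse uniformly bounded from $\Z^m$ to
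$\X^0\oplus\C^d$.

\begin{proposition}\label{Gluing}
If $\M_\wedge$ is uniformly invertible, then so is $\M_\delta$ for every sufficiently
small $\delta$, and so is $\M$.
\end{proposition}
\begin{proof}
By the equation itself, $\M_\wedge^{-1}$ is also uniformly bounded with respect to the
norm $\|v\|_\wedge+|c|$. In this norm, Lemma \ref{Transfer} gives
$$
\M_\delta\circ(J\oplus1) = \M_\wedge + O(\delta+h^{1/2}).
$$
For small $\delta$ and $h$, a Neumann series inverts the right hand side. As
$\|Jv\|_{\X^0} \leq C\|v\|_\wedge$, the claim for $\M_\delta$ follows.

Fix $\delta$. Choose smooth functions of $x$ with $\vp_1^2+\vp_2^2 = 1$, where
$\vp_1 = 1$ near $x = 0$ and $\supp\vp_1 \subset [0,\delta/2)$. On $\C^d$, let $\vp_1$
act as $1$ and $\vp_2$ as $0$. Multiplication by $\vp_1$ maps $\Dom(\Sing)$ and
$\Dom_\delta(\Sing)$ into each other, and multiplication by $\vp_2$ does the same for
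$\Dom(\Sing)$ and $\X^m$. For small $h$, both $V$ and $\Phi c$ vanish near
$\supp\vp_2$. So \eqref{Patch} applies with
$$
\LL = \M, \qquad \LL_1 = \M_\delta, \qquad \LL_2 = \A-\mu-\mu V : \X^m \to \Z^m,
$$
and $\Q : \Z^m \to \X^0\oplus\C^d$ is uniformly bounded. The commutators
$[\M,\vp_\nu] = [\A,\vp_\nu]$ are $O(h)$ from $\X^0$ to $\Z^m$ by Lemma \ref{Leibniz}
iii). Hence $\M\Q = 1+O(h)$ on $\Z^m$, which gives a uniformly bounded right inverse.
Likewise $\Q\M = 1+O(h)$ in the norm of $\X^0\oplus\C^d$, which gives injectivity.
\end{proof}


\section{The parametrix and the projection}
\label{sec-Parametrix}

In this section $\Sing = 0$, and we assume that
\begin{equation}\label{Bordered}
\Dom_{\wedge,\min}(A_{\wedge,T_\wedge})\oplus\C^d \to H, \qquad
(v,c) \mapsto (A_\wedge-\mu)v+\sum c_ik_i(\mu),
\end{equation}
is bijective for all $\mu \in \Gamma$. Since all boundary data are attained on $\X^m$,
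the map $\M_\wedge$ is then bijective for $h = 1$. By the open mapping theorem, the
compactness of $\Gamma$, and dilation, it is uniformly invertible. Thus Proposition
\ref{Gluing} applies.

The frozen problems of $\A_\delta$ are within $O(\delta)$ of those of $\A_\wedge$. We
fix $\delta$ so small that they, too, have uniformly bounded inverses. Write
$\M^{-1} = (\B,\T)$ and $\M_\delta^{-1} = (\B_\delta,\T_\delta)$, and define
$$
\B_T(\lambda)f = h^m\B(f,0), \qquad \Pi_T(\lambda)f = \Phi\T(f,0).
$$

To state the result we recall the classical parametrix, see \cite{Se} and
\cite[Chapter 3]{Gr}. On the smooth manifold $M$, the problem
$\A(\lambda) = (A-\lambda,T)$ has a parametrix $Q(\lambda)$ in Boutet de Monvel's
calculus with parameter, properly supported uniformly in $\lambda$. The remainders
$S_1 = \A(\lambda)Q-1$ and $S_2 = Q\A(\lambda)-1$ are regularizing. For $S_1$, and also
for $QS_1$, this means that the kernel is smooth, and for $S_2$ that it maps
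$H^m_{\mathrm{loc}}$ to $C^\infty$. In each case the dependence on $\lambda$ is rapidly
decreasing, with all derivatives.

Let $\Sch$ be the Fr\'echet space of sections $g$ over $Y^\wedge$ with
$(1+x)^N\nabla^kg \in H$ for all $N$ and $k$.

\begin{theorem}\label{Parametrix}
For some $h_0 > 0$, the following holds for $h \leq h_0$.
\begin{enumerate}[i)]
\item $\B_T(\lambda) : H \to \Dom_{\min}(A_T)$ is a left inverse of $A-\lambda$, of norm
$O(|\lambda|^{-1})$ in $H$. The operator $\Pi_T(\lambda) = 1-(A-\lambda)\B_T(\lambda)$
is a projection of rank $d$ with kernel $(A-\lambda)\Dom_{\min}(A_T)$.
\item We have
$$
\Pi_T(\lambda)f = \sum_{i=1}^d\bigl(f,\vp_1\kappa_h^{-1}g_i+\rho_i\bigr)\,
\kappa_h^{-1}k_i(\mu).
$$
Here $g_i$ and $\rho_i$ are smooth functions of $(h,\mu) \in [0,h_0]\times\Gamma$ with
values in $\Sch$ and in $x^{-m/2}H^\infty_b(M)$, respectively, and $\rho_i$ vanishes to
infinite order at $h = 0$.
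\item $\B_T(\lambda)$ differs from $f \mapsto Q(\lambda)(f,0)$ by a regularizing
operator with smooth kernel.
\end{enumerate}
\end{theorem}

Part ii) shows that $\Pi_T(\lambda)$ is a generalized Green remainder of order and type
zero in the sense of \cite[Section 7]{Kr}. Indeed, if it is cut off away from
$\overline{Y}$ on either side, it is smoothing and rapidly decreasing. Near
$\overline{Y}$, the Taylor series of the $g_i$ at $h = 0$ give its expansion into
$\kappa$-homogeneous terms of degrees $0,-1,\ldots$ with kernels in $\Sch\otimes\Sch$.
This expansion may be differentiated in $\lambda$, because the generator
$x\partial_x+m/2$ of $\kappa_h$ is continuous on $\Sch$.

For the proof we need the regularity of the cokernel, with uniform bounds.

\begin{lemma}\label{Cokernel}
Let $\ell$ be a continuous functional on $\Z^m$ that annihilates $(\A-\mu)u$ for all
compactly supported $u \in \X^m$, and write $\ell(f,0) = (f,t)$. For all $k$ and $N$
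there is $N'$ such that
$$
\|(1+r)^N\nabla^kt\| \leq C\,\|\ell\circ(1+r)^{N'}\|_{(\Z^m)^*}.
$$
The same holds over $Y^\wedge$ with $\A_\delta$ in place of $\A$.
\end{lemma}
\begin{proof}
Construct balls and invertible problems $\LL_\nu : H^m \to Z$ as in the proof of
Proposition \ref{Reference}, but with $\tau$ equal to a large constant. Let
$\ell' = \ell\circ\diag\bigl((\tau/r)^{m_j}\bigr)$. Let $\vp$ and $\psi$ be test
functions supported where $\LL_\nu = \LL$, with $\psi = 1$ near $\supp\vp$. The
hypothesis gives
$$
\ell'\vp = \ell'\psi\,\LL'\LL_\nu^{-1}, \qquad
\LL' = [\vp,\LL_\nu]+\mu\bigl((r/\tau)^m-1\bigr)\vp .
$$
The components of $\LL'$ have orders less than $m_j$. Its coefficients and their
derivatives are $O((1+r_\nu)^m)$, where $r_\nu$ is the value of $r$ at the center.

Let $D'$ denote the tangential derivatives (all derivatives in an interior ball), and
let $\Theta = (1+|D'|^2)^{1/2}$. Conjugation with $(1+\eta^2|D'|^2)^{k/2}$ changes
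$\LL_\nu$ by $O(\eta)$ in norm. Taking $\eta$ small, we see that
$\LL_\nu : \Theta^kH^m \to \Theta^kZ$ has a uniformly bounded inverse for each $k$.
Since $\LL'$ maps $\Theta^{k+1}H^m \subset \Theta^kH^{m-1}$ to $\Theta^kZ$, we get
$$
\|\ell'\vp\|_{(\Theta^{k+1}Z)^*} \leq C(1+r_\nu)^m\|\ell'\psi\|_{(\Theta^kZ)^*}.
$$
For data $F$ supported in the ball, the $\Z^m$-norm of
$\diag\bigl((\tau/r)^{m_j}\bigr)F$ is comparable to $x^{m/2}r^{-m}\|F\|_Z$, up to
powers of $1+r_\nu$. The factor $x^{m/2}r^{-m}$ occurs on both sides and cancels. By
induction, the $H$-norm of each tangential derivative of $t$ near $\supp\vp_\nu$ is at
most a power of $1+r_\nu$ times $C\|\ell\psi_\nu\|_{(\Z^m)^*}$, with a test function
$\psi_\nu$ in the ball.

In the interior, $t$ satisfies $(x^mA^\star-\bar\mu r^m)t = 0$, where $A^\star$ is the
formal adjoint. By ellipticity this equation can be solved for $D_n^mt$. For such an
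equation, local $L^2$-bounds on all tangential derivatives imply local $L^2$-bounds on
all derivatives (partial hypoellipticity, \cite[Theorem B.2.9]{Ho}). Treating
$\bar\mu r^mt$ as a right hand side, we lose only further powers of $1+r_\nu$. Now
multiply by $(1+r_\nu)^N$ and sum the squares over $\nu$, using the bounded overlap.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Parametrix}]
Part i) follows from $\M\M^{-1} = 1$, $\M^{-1}\M = 1$, and the bound on $\M^{-1}$.

For later use, divide the $j$-th row of $\M$ by $h^{m_j}$. The result depends on
$(h,\mu)$ only through $-\lambda u+h^{-m}\Phi c$, a bounded operator from
$H\oplus\C^d$ to $H$. By the resolvent identity, all $(h,\mu)$-derivatives of $\B$ and
$\T$ are therefore bounded by powers of $1/h$ in the norms for $h = 1$.

We prove ii) first on the cone. Let $\U = \Dom_{\wedge,\min}\oplus\C^d$, and consider
$$
\NN(h,\mu) = \kappa_h\M_\delta\kappa_h^{-1} : \U \to \Z^m,
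$$
with the norms for $h = 1$. Dilations and weights act trivially on $\C^d$. The operator
$\NN$ is the sum of $\M_\wedge|_{h=1}$ and an operator as in Lemma \ref{Leibniz} with
coefficients $a(hx,y)$, where $a$ is smooth and vanishes for $x = 0$ and for
$x \geq \delta$. It makes sense for $h = 0$ as well. Since $J = 1$ on
$\Dom_{\wedge,\min}$, the proof of Proposition \ref{Gluing} shows that $\NN^{-1}$ is
uniformly bounded on $[0,h_0]\times\Gamma$.

Let $w(x) > 0$ be smooth, with $w = 1$ for $x \leq 1$ and $w = x$ for $x \geq 2$. By
Lemma \ref{Leibniz} iii), conjugation with $w(x/L)^N$ changes $\NN$ by $O(1/L)$ for
large $L$. Hence $\NN : w^N\U \to w^N\Z^m$ has a uniformly bounded inverse for every
$N \geq 0$. We have $\partial_h^j\bigl(a(hx,y)\bigr) = x^j(\partial_x^ja)(hx,y)$, and
$\Dom_{\wedge,\min} \subset \X^{m-1}$ continuously by \eqref{Components}. So the
$(h,\mu)$-derivatives of $\NN$ of order $j$ are uniformly bounded from $w^N\U$ to
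$w^{N+j}\Z^m$. By the resolvent identity, $\NN^{-1} : w^N\Z^m \to w^{N'}\U$ is of class
$C^j$ if $N'$ is large in terms of $N$ and $j$.

The $\C^d$-component $\T_\delta\kappa_h^{-1}$ of $\NN^{-1}$ is not affected by this loss
of weight, and is thus a smooth family of maps on every $w^N\Z^m$. Define $g_i$ by
$$
\T_\delta\kappa_h^{-1}(f,0) = \bigl((f,g_i)\bigr)_{i=1}^d .
$$
Then each $w^Ng_i$ is smooth in $(h,\mu)$ with values in $H$. By Lemma \ref{Cokernel},
it is also bounded in every $x^{-m/2}H^k_b$. For a parameter rectangle $I$, the theorem
on intermediate derivatives \cite[Chapter 1]{LM} gives
\begin{equation}\label{Mixed}
H^k(I,L^2_b)\cap L^2(I,H^k_b) \subset H^j(I,H^{k-j}_b), \qquad 0 \leq j \leq k.
\end{equation}
By Sobolev embedding in $I$, it follows that $g_i$ is smooth with values in $\Sch$.

Now we compare with $M$. Apply $\T_\delta$ to the identity
$\M_\delta\vp_1\M^{-1} = \vp_1+[\A,\vp_1]\B$ to get
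$$
\T = \T_\delta\vp_1 + \T_\delta[\A,\vp_1]\B .
$$
This is the formula in ii), with $\rho_i$ representing the last term. The commutator
is supported in $r \geq c/h$, and $\T_\delta$ is uniformly bounded on every
$w(r)^N\Z^m$. Hence $\|\rho_i\| = O(h^\infty)$. The $\nabla$-derivatives of $\rho_i$ are
bounded by powers of $1/h$, by Lemma \ref{Cokernel} applied to $\T$ and by the
properties of $g_i$. So are its $(h,\mu)$-derivatives, by the observation at the
beginning of the proof, and then its mixed derivatives, by \eqref{Mixed}. On
$[h/2,h]\times\Gamma\times M$ we have the interpolation inequality
$\|\cdot\|_{H^k}^2 \leq Ch^{-2k}\|\cdot\|_{L^2}\|\cdot\|_{H^{2k}}$. Together with
Sobolev embedding, it shows that all derivatives of $\rho_i$ are $O(h^\infty)$. This
proves ii).

For iii), let $\B(\lambda) = \B\circ\diag(h^{m_j})$. Then
$\B(\lambda)\A(\lambda) = 1$ on $\Dom_{\min}$ and $\A(\lambda)\B(\lambda) = 1-\Pi$, where
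the values of $\Pi$ are supported in $x \leq Ch$. On compactly supported smooth data we
obtain $\B(\lambda) = Q-\B(\lambda)S_1$ and $\B(\lambda) = Q-Q\Pi-S_2\B(\lambda)$.
Consequently,
$$
\B(\lambda)-Q = -QS_1 + Q\Pi S_1 + S_2\B(\lambda)S_1 .
$$
The first term is regularizing. The second vanishes on any given compact subset of $M$
for large $\lambda$. The third is regularizing because $\B(\lambda)$ and its
derivatives grow at most polynomially.
\end{proof}

\begin{remark}
In \cite[Section 7]{Kr}, $\B_T(\lambda)$ and $\Pi_T(\lambda)$ arise from the inverse of
the same bordered problem, for a choice of the $k_i$ that makes \eqref{Bordered}
bijective. We allow every such choice. Since inverses are unique, our operators coincide
with those of \cite{Kr} for large $\lambda$ when the same $k_i$ are used. The Mellin
representation through which they are constructed there is neither needed nor derived
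here.
\end{remark}


\section{Resolvents}
\label{sec-Resolvents}

\begin{theorem}\label{Main}
Let $(A,T)$ be $c$-elliptic with parameter in $\Lambda$, and let $\Dom(A_T)$ be any
space between $\Dom_{\min}(A_T)$ and $\Dom_{\max}(A_T)$. Assume that $\Lambda$ is a
sector of minimal growth for $A_\wedge$ on the associated domain
$\Dom_\wedge(A_{\wedge,T_\wedge})$.

Then $\Lambda$ is a sector of minimal growth for the realization $A_\Dom$ of $A$ in
$x^{-m/2}L^2_b$ with domain $\Dom(A_T)$. Moreover, there are $k_1,\ldots,k_d$ for which
\eqref{Bordered} is bijective, and for large $\lambda \in \Lambda$
\begin{equation}\label{Formula}
(A_\Dom-\lambda)^{-1} = \B_T(\lambda)+(A_\Dom-\lambda)^{-1}\Pi_T(\lambda)
\end{equation}
with the parametrix and the regularizing projection of Theorem \ref{Parametrix}.
\end{theorem}
\begin{proof}
Write $\Dom(A_T) = \Dom(\Sing)\cap\ker T$. We first show that
$\A_\wedge-\mu : \Dom_\wedge(\Sing) \to \Z^m$ is uniformly invertible. It is injective
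for small $h$ by hypothesis. Given $F \in \Z^m$, Proposition \ref{Reference} and the
hypothesis provide $v_1 \in \X^m$ and $v_2 \in \Dom_\wedge(A_{\wedge,T_\wedge})$ with
$$
(\A_\wedge-\mu-\mu V)v_1 = F, \qquad (h^mA_\wedge-\mu)v_2 = \mu Vv_1 .
$$
Since $V \leq R^m(1+1/r)^m$, minimal growth gives
$$
\|v_2\| \leq C\|Vv_1\| \leq C\|v_1\|_{\X^m} \leq C\|F\|_{\Z^m}.
$$
Thus $v = v_1-v_2 \in \Dom_\wedge(\Sing)$ solves $(\A_\wedge-\mu)v = F$, and
$\|v\| \leq C\|F\|_{\Z^m}$. Proposition \ref{Reference} with $s = 0$ improves this to
$$
\|v\|_{\X^0} \leq C\|F-(\mu Vv,0)\|_{\Z^0} \leq C\bigl(\|F\|_{\Z^m}+\|v\|\bigr)
\leq C\|F\|_{\Z^m}.
$$

By Proposition \ref{Gluing} with $d = 0$, the map $\A-\mu : \Dom(\Sing) \to \Z^m$ is
uniformly invertible. Taking the data $(h^mf,0)$, we see that
$A-\lambda : \Dom(A_T) \to H$ is bijective for large $\lambda \in \Lambda$, and
$$
\|(A_\Dom-\lambda)^{-1}f\| \leq Ch^m\|f\| = C|\lambda|^{-1}\|f\|.
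$$
The operator $A_\Dom$ is closed because it has a bounded resolvent. It is densely
defined because its domain contains the test sections supported in the interior. This
proves the first assertion.

Next, fix one small $h$. By hypothesis and dilation, $A_\wedge-\mu$ is bijective for
every $\mu \in \Gamma$ on the space
$$
\kappa_h\Dom_\wedge(A_{\wedge,T_\wedge}) =
\Dom_{\wedge,\min}(A_{\wedge,T_\wedge})\oplus\operatorname{span}\{s_1,\ldots,s_d\},
\qquad d = \dim\Sing .
$$
So the map \eqref{Bordered} is bijective for $k_i(\mu) = A_\wedge s_i-\mu s_i$.
Invertibility is an open condition and $\Gamma$ is compact. We may therefore replace
$A_\wedge s_i$ and $s_i$ by test sections that are close to them in $H$, and this gives
$k_i$ of the required kind. Theorem \ref{Parametrix} now applies, and \eqref{Formula}
follows by applying the resolvent to $1 = (A-\lambda)\B_T(\lambda)+\Pi_T(\lambda)$.
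\end{proof}


\begin{thebibliography}{99}

\bibitem{AV}
M.~Agranovich and M.~Vishik, \emph{Elliptic problems with a parameter and parabolic
problems of general type}, Russian Math. Surveys \textbf{19} (1964), no.~3, 53--157.

\bibitem{DV}
R.~Denk and L.~Volevich, \emph{Elliptic boundary value problems with large parameter
for mixed order systems}, Amer. Math. Soc. Transl. (2) \textbf{206} (2002), 29--64.

\bibitem{GKM1}
J.~Gil, T.~Krainer, and G.~Mendoza, \emph{Geometry and spectra of closed extensions of
elliptic cone operators}, Canad. J. Math. \textbf{59} (2007), 742--794.

\bibitem{GKM2}
\bysame, \emph{Resolvents of elliptic cone operators}, J. Funct. Anal. \textbf{241}
(2006), 1--55.

\bibitem{Gr}
G.~Grubb, \emph{Functional calculus of pseudodifferential boundary problems}, 2nd ed.,
Birkh\"auser, 1996.

\bibitem{Hi}
P.~Hintz, \emph{Resolvents and complex powers of semiclassical cone operators},
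Math. Nachr. \textbf{295} (2022); arXiv:2010.01593.

\bibitem{Ho}
L.~H\"ormander, \emph{The analysis of linear partial differential operators III},
Springer-Verlag, 1985.

\bibitem{Ko}
V.~Kondrat'ev, \emph{Boundary problems for elliptic equations in domains with conical
or angular points}, Trans. Moscow Math. Soc. \textbf{16} (1967), 227--313.

\bibitem{Kr}
T.~Krainer, \emph{Resolvents of elliptic boundary problems on conic manifolds},
Comm. Partial Differential Equations \textbf{32} (2007), 257--315; arXiv:math/0503021.

\bibitem{Le}
M.~Lesch, \emph{Operators of Fuchs type, conical singularities, and asymptotic
methods}, Teubner, 1997.

\bibitem{LM}
J.-L.~Lions and E.~Magenes, \emph{Non-homogeneous boundary value problems and
applications I}, Springer-Verlag, 1972.

\bibitem{Na}
S.~Nazarov, \emph{The Vishik--Lyusternik method for elliptic boundary value problems in
regions with conic points I, II}, Siberian Math. J. \textbf{22} (1981), 594--611 and
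753--769.

\bibitem{NP}
S.~Nazarov and B.~Plamenevsky, \emph{Elliptic problems in domains with piecewise smooth
boundaries}, de Gruyter, 1994.

\bibitem{RSS}
N.~Roidos, E.~Schrohe, and J.~Seiler, \emph{Bounded $H_\infty$-calculus for boundary
value problems on manifolds with conical singularities}, J. Differential Equations
\textbf{297} (2021); arXiv:1906.03701.

\bibitem{SS}
E.~Schrohe and J.~Seiler, \emph{Bounded $H_\infty$-calculus for cone differential
operators}, J. Evol. Equ. \textbf{18} (2018); arXiv:1706.07232.

\bibitem{Se}
R.~Seeley, \emph{The resolvent of an elliptic boundary problem}, Amer. J. Math.
\textbf{91} (1969), 889--920.

\end{thebibliography}
\end{document}
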